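\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{palatino,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Elementary estimates for triangle averages]{An elementary proof of the asymmetric $L^p$-improving estimate for the triangle averaging operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal T_1(f,g)(x)$ be the mean of $f(x-y)g(x-z)$ over the unit equilateral triangles $\{0,y,z\}$ in $\mathbb R^d$. Using Fourier integral operators and an analytic family of triangle averages, Iosevich, Palsson and Pham proved that
$$\mathcal T_1:L^{\frac{d+1}{d-1}}(\mathbb R^d)\times L^{q}(\mathbb R^d)\longrightarrow L^{\frac{d+1}{2}}(\mathbb R^d)$$
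for $d\ge4$ and $q=\frac{d^2-1}{d^2-3d+4}$. We give a short proof of their theorem, including its full region of exponents, that uses no Fourier analysis. It consists of two applications of one inequality for spherical means, first on $S^{d-1}$ and then on $\mathbb R^d$, and that inequality is proved from scratch. The argument also gives the optimal range: for $d\ge3$ the estimate holds if and only if $q\ge\frac{d(d+1)}{d^2-d+2}$.

In a separate section we derive their Sobolev smoothing estimate for maximal triangle averages from the Cauchy--Schwarz inequality and Plancherel's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge3$. The unit equilateral triangles with a vertex at the origin of $\mathbb R^d$ are parametrized by
$$\mathcal I=\{(y,z)\in\mathbb R^d\times\mathbb R^d:|y|=|z|=|y-z|=1\}.$$
This manifold is a single orbit of $O(d)$, so it carries exactly one invariant probability measure, its normalized surface measure $\sigma$. The triangle averaging operator at scale $t>0$ is
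$$\mathcal T_t(f,g)(x)=\int_{\mathcal I}f(x-ty)g(x-tz)\,d\sigma(y,z).$$

Its linear counterpart is the spherical mean $A_tf(x)=\int_{S^{d-1}}f(x-ty)\,dy$, for which Strichartz \cite{Str} and Littman \cite{Lit} proved that $A_1:L^{\frac{d+1}{d}}\to L^{d+1}$. Planar triangle averages were studied in \cite{GI,GIKL}, higher-dimensional ones in \cite{PS,IPS}, and maximal versions in \cite{CLM,BF,BFO}. Recently Iosevich, Palsson and Pham \cite{IPP} enlarged the known range of $L^p$-improving estimates for $\mathcal T_1$ in all dimensions $d\ge4$. The purpose of this note is to prove their theorem by elementary means.

\subsection{Notation}
Integrals over spheres are taken with respect to normalized surface measure, and $|K|$ is the Lebesgue measure of $K$. All functions are Borel, $\|\cdot\|_p$ is the (quasi-)norm of $L^p(\mathbb R^d)$, and $\frac1\infty=0$. Constants implied by $\lesssim$ may depend on the dimension and the exponents, and in Section~\ref{sec:sobolev} also on $E$ and $\varepsilon$. We put
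$$\alpha=\frac d{d+1},\qquad b=\frac1{d+1},$$
$$U_d=\frac{d-1}{d+1},\qquad V_d=\frac{d^2-3d+4}{d^2-1},\qquad W_d=\frac{d^2-d+2}{d(d+1)}.$$
Since $U_d-V_d=\frac{d-3}{d^2-1}$ and $W_d-U_d=\frac2{d(d+1)}$, we have
\begin{equation}\label{eq:order}
0<V_d\le U_d<W_d.
\end{equation}

\subsection{Fixed-radius \texorpdfstring{$L^p$}{Lp}-improving estimates}

Let $\mathcal R$ be the set of triples $(\frac1p,\frac1q,\frac1r)\in[0,1]^2\times[0,\infty)$ for which $\|\mathcal T_1(f,g)\|_r\lesssim\|f\|_p\|g\|_q$. When $r\ge1$, the \emph{trilinear coordinates} of such a triple are $(\frac1p,\frac1q,1-\frac1r)$. We call two triples \emph{conjugate} if their trilinear coordinates differ by a permutation.

For $d\ge4$ put $\vartheta=1-\frac1{\lfloor d/2\rfloor}$ and $\mathcal V_d=\{(0,0),(1,1),(\alpha,b)\}$. The region $\mathcal Q_d$ of \cite{IPP} is the convex hull of three groups of points:
\begin{enumerate}
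\item[(a)] $(0,0,0)$, $(1,0,1)$, $(0,1,1)$, $(\alpha,0,b)$, $(0,\alpha,b)$, $(\alpha,\alpha,1)$ and $(\alpha,\alpha,2\alpha)$;
\item[(b)] the points $(\vartheta a_1,\vartheta a_2,\vartheta(b_1+b_2))$ with $(a_1,b_1),(a_2,b_2)\in\mathcal V_d$, and the conjugates of those whose last entry is at most one;
\item[(c)] $(U_d,V_d,1-U_d)$ and its conjugates $(V_d,U_d,1-U_d)$, $(U_d,U_d,1-V_d)$.
\end{enumerate}
The bounds in (a) are classical or appear in \cite{IPS}. Those in (b) come from the inequality
\begin{equation}\label{eq:CLM}
|\mathcal T_1(f,g)|\lesssim(A_1|f|^{\frac1\vartheta})^\vartheta(A_1|g|^{\frac1\vartheta})^\vartheta
\end{equation}
of Cook, Lyall and Magyar \cite{CLM}, and those in (c) are the contribution of \cite{IPP}. We prove all of them below.

\begin{theorem}[{\cite[Theorem~1.1]{IPP}}]\label{thm:main}
If $d\ge4$, then
\begin{equation}\label{eq:main}
\mathcal T_1:L^{\frac{d+1}{d-1}}(\mathbb R^d)\times L^{\frac{d^2-1}{d^2-3d+4}}(\mathbb R^d)\longrightarrow L^{\frac{d+1}2}(\mathbb R^d),
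\end{equation}
and more generally $\mathcal Q_d\subset\mathcal R$.
\end{theorem}

The main point is that $\vartheta$ in \eqref{eq:CLM} can be raised to $1-\frac1d$.

\begin{theorem}\label{thm:pointwise}
Let $d\ge3$ and $0<\tau\le1-\frac1d$. At every point of $\mathbb R^d$,
$$|\mathcal T_1(f,g)|\lesssim(A_1|f|^{\frac1\tau})^\tau(A_1|g|^{\frac1\tau})^\tau.$$
\end{theorem}

This determines all the admissible exponents for the second input in \eqref{eq:main}.

\begin{theorem}\label{thm:sharp}
Let $d\ge3$ and $1\le q\le\infty$. Then $\mathcal T_1$ maps $L^{\frac{d+1}{d-1}}\times L^q$ boundedly to $L^{\frac{d+1}2}$ if and only if $\frac1q\le W_d$.
\end{theorem}

By \eqref{eq:order}, this contains \eqref{eq:main}. For example, in $\mathbb R^4$ the bound $L^{\frac53}\times L^{\frac{15}8}\to L^{\frac52}$ improves to $L^{\frac53}\times L^{\frac{10}7}\to L^{\frac52}$.

\subsection{Sobolev smoothing estimates for localized maximal triangle averages}

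For a nonempty set $E\subset[1,2]$ write $\mathcal T_E(f,g)=\sup_{t\in E}|\mathcal T_t(f,g)|$, and let $\beta$ be the upper Minkowski dimension of $E$. The next result of \cite{IPP} gains half a derivative over an estimate of Borges, Foster and Ou \cite{BFO}. It also has a short proof, and it plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem~1.3]{IPP}}]\label{thm:sobolev}
If $s_1,s_2\ge0$ and $s_1+s_2<\frac{d-3-\beta}2$, then
$$\|\mathcal T_E(f,g)\|_2\lesssim\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}}$$
for Schwartz functions $f$ and $g$, and hence by continuous extension on $H^{-s_1}\times H^{-s_2}$.
\end{theorem}

We do not revisit the $L^p$-improving estimates for $\mathcal T_E$ that \cite{IPP} deduces from Theorems~\ref{thm:main} and~\ref{thm:sobolev}.

\subsection{Main ideas}

In \cite{IPP}, a microlocal partition of the incidence relation gives a trilinear Sobolev estimate. That estimate is differentiated in the shape of the triangle, paired with Riesz distributions, summed over frequencies and interpolated. None of these steps is needed here.

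Freeze the vertex $x$. The other two vertices are then points of the unit sphere about $x$ at distance one from each other. So $\mathcal T_1(f,g)(x)$ is the bilinear form of a linear spherical mean acting on functions on $S^{d-1}$. The $L^p$-improving inequality for that mean gives Theorem~\ref{thm:pointwise}, and the same inequality on $\mathbb R^d$ takes care of the integration in $x$.

The closest earlier work is \cite{CLM}, where the plan of dominating triangle averages pointwise by spherical means originates. There the exponent $\frac m{m-1}$ is obtained by expanding an $m$-th power, which requires $d\ge2m$. We reach $m=d$ by inserting a determinant into the expansion, so as to cancel the Jacobian of a change of variables.

This device is old. It is how Busemann \cite{Bus} derived his intersection inequality from his random simplex inequality. Determinant arguments of the same type were used for $L^p$-improving estimates by Oberlin \cite{Obe}, Schlag \cite{Sch} and Gressman \cite{Gre1,Gre2}. The results of Section~\ref{sec:spherical} are known, and we prove them so that Theorem~\ref{thm:main} rests only on standard measure theory.

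\subsection*{Organization of the paper}
Section~\ref{sec:spherical} contains the inequality for spherical means. In Section~\ref{sec:fixed} we deduce Theorems~\ref{thm:main} and~\ref{thm:pointwise} and the positive half of Theorem~\ref{thm:sharp}. Section~\ref{sec:sobolev} proves Theorem~\ref{thm:sobolev}, and Section~\ref{sec:necessary} gives the example that completes Theorem~\ref{thm:sharp}.

\section{Estimates for spherical averages}\label{sec:spherical}

Throughout this section $n\ge2$.

\subsection{A determinant inequality}

The following lemma is Busemann's random simplex inequality \cite{Bus}, written in polar coordinates and without its sharp constant.

\begin{lemma}\label{lem:det}
For every bounded function $F\ge0$ on $S^{n-1}$,
$$\Bigl(\int_{S^{n-1}}F\Bigr)^{n+1}\lesssim\int_{(S^{n-1})^n}|\det(w_1,\dots,w_n)|\prod_{i=1}^nF(w_i)^{\frac{n+1}n}\,dw_1\cdots dw_n.$$
\end{lemma}

\begin{proof}
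Let $K=\{\rho w:w\in S^{n-1},\ 0\le\rho\le F(w)^{\frac1n}\}$. By polar coordinates, the claim is equivalent to
$$|K|^{n+1}\lesssim\int_{K^n}|\det(u_1,\dots,u_n)|\,du_1\cdots du_n,$$
and we may assume $|K|>0$. Then $\ell\mapsto\int_K|\ell|$ is a norm on the linear forms on $\mathbb R^n$. Among the forms that involve only the first $k$ coordinates and have $k$-th coefficient one, choose a form $\ell_k$ of least norm, and call this norm $m_k>0$.

Let $D_k$ be the determinant formed from the first $k$ coordinates of $u_1,\dots,u_k$, with $D_0=1$. As a function of $u_k$, it is a linear form in the first $k$ coordinates whose $k$-th coefficient is $D_{k-1}$. Hence $\int_K|D_k|\,du_k\ge m_k|D_{k-1}|$. Integrating in $u_n,\dots,u_1$ in turn gives
$$\int_{K^n}|\det(u_1,\dots,u_n)|\,du_1\cdots du_n\ge m_1\cdots m_n.$$

By Chebyshev's inequality, for each $k$ the part of $K$ where $|\ell_k|>2nm_k/|K|$ has measure at most $|K|/(2n)$. So at least half of $K$ lies in the parallelepiped $\bigcap_k\{|\ell_k|\le2nm_k/|K|\}$. The map $(\ell_1,\dots,\ell_n)$ is triangular with determinant one, so this parallelepiped has volume $(4n/|K|)^nm_1\cdots m_n$. Therefore $|K|^{n+1}\le2(4n)^nm_1\cdots m_n$.
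\end{proof}

\subsection{Averages in Euclidean space and on the sphere}

Let $X$ be either $\mathbb R^n$ or $S^n\subset\mathbb R^{n+1}$, and let $S_x$ be the unit sphere in the tangent space to $X$ at $x$. The points of $X$ at Euclidean distance one from $x$ are the points $\gamma(x,w)$ with $w\in S_x$, where
$$\gamma(x,w)=x+w\quad\text{on }\mathbb R^n,\qquad\gamma(x,w)=\tfrac12x+\tfrac{\sqrt3}2w\quad\text{on }S^n.$$
Define $M_XF(x)=\int_{S_x}F(\gamma(x,w))\,dw$. In particular $M_{\mathbb R^d}=A_1$.

\begin{proposition}\label{prop:mean}
In both cases, $\|M_XF\|_{L^{n+1}(X)}\lesssim\|F\|_{L^{\frac{n+1}n}(X)}$.
\end{proposition}

\begin{proof}
It suffices to treat continuous $F\ge0$ of compact support. Indeed, monotone convergence then covers lower semicontinuous $F\ge0$, and the general case follows by taking a lower semicontinuous majorant of $|F|$ with comparable norm. Put $H=F^{\frac{n+1}n}$.

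For $\mathbf y=(y_1,\dots,y_n)\in X^n$ consider the map
$$\Phi_{\mathbf y}:X\to\mathbb R^n,\qquad\Phi_{\mathbf y}(x)=(|x-y_1|^2,\dots,|x-y_n|^2),$$
and let $J(x,\mathbf y)$ be the absolute value of its Jacobian at $x$. The gradient of $|x-y|^2$ in $x$ is the tangential part of $2(x-y)$. When $y=\gamma(x,w)$, this is $-2w$ on $\mathbb R^n$ and $-\sqrt3w$ on $S^n$. So if $y_i=\gamma(x,w_i)$ for all $i$, then $J(x,\mathbf y)$ is a positive constant times $|\det(w_1,\dots,w_n)|$. Lemma~\ref{lem:det}, applied on $S_x$, now gives
\begin{align*}
M_XF(x)^{n+1}&\lesssim\int_{(S_x)^n}J(x,\mathbf y)\prod_{i=1}^nH(y_i)\,dw_1\cdots dw_n\\
&=c\lim_{\delta\downarrow0}\delta^{-n}\int_{X^n}1_{Q_\delta}(\Phi_{\mathbf y}(x))\,J(x,\mathbf y)\prod_{i=1}^nH(y_i)\,d\mathbf y,
\end{align*}
where $Q_\delta=[1,1+\delta]^n$ and $c$ depends only on $X$. The second line uses polar coordinates about $x$ in each $y_i$ and the continuity of $J$ and $H$. By Fatou's lemma and Tonelli's theorem,
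\begin{equation}\label{eq:fatou}
\int_X(M_XF)^{n+1}\lesssim\liminf_{\delta\downarrow0}\int_{X^n}\Bigl(\delta^{-n}\int_{\Phi_{\mathbf y}^{-1}(Q_\delta)}J(x,\mathbf y)\,dx\Bigr)\prod_{i=1}^nH(y_i)\,d\mathbf y.
\end{equation}

For almost every $\mathbf y$, each fiber of $\Phi_{\mathbf y}$ lies on a line. On $S^n$ this holds when the $y_i$ are linearly independent, because $|x-y_i|^2=2-2x\cdot y_i$. On $\mathbb R^n$ it holds when they are affinely independent, because the $n-1$ functions $|x-y_i|^2-|x-y_1|^2$, $i\ge2$, are then affine with independent gradients. Each fiber also lies on a sphere, namely $S^n$ or a sphere about $y_1$, so it has at most two points. The area formula \cite[3.2.3]{Fed}, applied in charts, gives
$$\int_{\Phi_{\mathbf y}^{-1}(Q_\delta)}J(x,\mathbf y)\,dx\lesssim\int_{Q_\delta}\#\Phi_{\mathbf y}^{-1}(v)\,dv\le2\delta^n.$$
Thus the right side of \eqref{eq:fatou} is at most a constant times $(\int_XH)^n$, which is the assertion.
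\end{proof}

\section{\texorpdfstring{Fixed-radius $L^p$-improving estimates}{Fixed-radius Lp-improving estimates}}\label{sec:fixed}

Since $|\mathcal T_1(f,g)|\le\mathcal T_1(|f|,|g|)$, all functions in this section are taken to be nonnegative.

\subsection{The pointwise estimate}

With $\gamma$ and $S_y$ defined for $X=S^{d-1}$, we have
\begin{equation}\label{eq:slice}
\int_{\mathcal I}h\,d\sigma=\int_{S^{d-1}}\int_{S_y}h(y,\gamma(y,w))\,dw\,dy,
\end{equation}
because the right side defines an $O(d)$-invariant probability measure on $\mathcal I$.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Fix $x$, and put $F(y)=f(x-y)$ and $G(y)=g(x-y)$ for $y\in S^{d-1}$. Apply \eqref{eq:slice}, H\"older's inequality and Proposition~\ref{prop:mean} with $n=d-1$. With all norms taken on $S^{d-1}$, we get
$$\mathcal T_1(f,g)(x)=\int_{S^{d-1}}F\cdot M_{S^{d-1}}G\le\|F\|_{L^{\frac d{d-1}}}\|M_{S^{d-1}}G\|_{L^d}\lesssim\|F\|_{L^{\frac d{d-1}}}\|G\|_{L^{\frac d{d-1}}}.$$
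The measure has mass one and $\frac1\tau\ge\frac d{d-1}$, so the last product is at most $\|F\|_{L^{1/\tau}}\|G\|_{L^{1/\tau}}$.
\end{proof}

The operator $A_1$ is bounded on $L^1$ and $L^\infty$. By Proposition~\ref{prop:mean} with $X=\mathbb R^d$, it therefore maps $L^{1/a_1}$ to $L^{1/b_1}$ for every $(a_1,b_1)\in\mathcal V_d$. Applying this to $f^{1/\tau}$ gives $\|(A_1f^{1/\tau})^\tau\|_{1/(\tau b_1)}\lesssim\|f\|_{1/(\tau a_1)}$. Theorem~\ref{thm:pointwise} and H\"older's inequality now show that
\begin{equation}\label{eq:product}
(\tau a_1,\tau a_2,\tau(b_1+b_2))\in\mathcal R
\end{equation}
whenever $0<\tau\le1-\frac1d$ and $(a_1,b_1),(a_2,b_2)\in\mathcal V_d$.

\subsection{Convexity and symmetry}

We need two standard properties of $\mathcal R$, which are also used in \cite[Section~3.4]{IPP}.

\begin{lemma}\label{lem:convex}
The set $\mathcal R$ is convex, and it contains the conjugates of each of its points with $r\ge1$.
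\end{lemma}

\begin{proof}
Let $(\frac1p,\frac1q,\frac1r)$ be the combination of two points $(\frac1{p_j},\frac1{q_j},\frac1{r_j})\in\mathcal R$, $j=0,1$, with positive weights $1-\lambda$ and $\lambda$. Let $\|f\|_p=\|g\|_q=1$. Put $f_j=f^{p/p_j}$, read as $1$ if $p<p_j=\infty$ and as $f$ if $p=\infty$. Then $f=f_0^{1-\lambda}f_1^\lambda$ and $\|f_j\|_{p_j}=1$. Define $g_j$ in the same way. H\"older's inequality, first on $\mathcal I$ and then on $\mathbb R^d$, gives
$$\|\mathcal T_1(f,g)\|_r\le\|\mathcal T_1(f_0,g_0)\|_{r_0}^{1-\lambda}\|\mathcal T_1(f_1,g_1)\|_{r_1}^\lambda\lesssim1.$$
This is valid for all positive $r_0$ and $r_1$.

The bijections $(y,z)\mapsto(z,y)$ and $(y,z)\mapsto(-y,z-y)$ of $\mathcal I$ commute with $O(d)$, so they preserve $\sigma$. The first shows that $\int\mathcal T_1(f,g)h$ is symmetric in $f$ and $g$. The second, after the substitution $x\mapsto x+y$, shows that it is symmetric in $f$ and $h$. The claim about conjugates follows by duality.
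\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}

Both marginals of $\sigma$ are the normalized measure on $S^{d-1}$. Hence $\mathcal T_1(f,g)\le\|g\|_\infty A_1f$ and $\mathcal T_1(f,g)\le\|f\|_\infty A_1g$, and the first five points of (a) belong to $\mathcal R$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:sharp}]
Take $\tau=1-\frac1d$ and $(a_1,b_1)=(a_2,b_2)=(\alpha,b)$ in \eqref{eq:product}. Since $\tau\alpha=U_d$ and $2\tau b=1-W_d$, we get $(U_d,U_d,1-W_d)\in\mathcal R$. By Lemma~\ref{lem:convex}, its conjugate $(U_d,W_d,1-U_d)$ lies in $\mathcal R$, and so does
$$(U_d,0,1-U_d)=\tfrac1{d-1}(0,0,0)+\tfrac1{d-1}(1,0,1)+\tfrac{d-3}{d-1}(\alpha,0,b).$$
The segment between these two points consists of the triples $(U_d,\frac1q,\frac2{d+1})$ with $0\le\frac1q\le W_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0<V_d<W_d$, we have just proved \eqref{eq:main}. By Lemma~\ref{lem:convex}, it remains to check that the points in (a), (b) and (c) belong to $\mathcal R$. Those in (c) are conjugate to the point of \eqref{eq:main}. Those in (b) are given by \eqref{eq:product} with $\tau=\vartheta$ and by conjugation. In (a), the point $(\alpha,\alpha,1)$ is conjugate to $(\alpha,0,b)$.

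For the last point $(\alpha,\alpha,2\alpha)$ we localize, as in \cite{IPS}. Let $p=\frac1\alpha\le2$. Tile $\mathbb R^d$ by unit cubes $Q$, and let $Q^*$ be the concentric cube of side three. On $Q$, the function $\mathcal T_1(f,g)$ depends only on the values of $f$ and $g$ on $Q^*$. Jensen's inequality and the bound at $(\alpha,\alpha,1)$ give
$$\int_Q\mathcal T_1(f,g)^{\frac p2}\le\Bigl(\int_Q\mathcal T_1(f,g)\Bigr)^{\frac p2}\lesssim\Bigl(\int_{Q^*}f^p\Bigr)^{\frac12}\Bigl(\int_{Q^*}g^p\Bigr)^{\frac12}.$$
Summing over $Q$ with the Cauchy--Schwarz inequality yields $\|\mathcal T_1(f,g)\|_{p/2}\lesssim\|f\|_p\|g\|_p$.
\end{proof}

\section{Sobolev estimates for maximal triangle averages}\label{sec:sobolev}

We use \eqref{eq:slice} again. Averaging the Fourier transform of a lower-dimensional sphere over its orientations is a familiar step in density theorems for simplices \cite{Bou,LM}, and the covering of $E$ is as in \cite{BFO}. The only Fourier decay we need is classical \cite[Chapter~VIII, \S3]{Ste}: if $\omega(|\eta|)$ is the Fourier transform of the normalized measure on $S^{d-2}\subset\mathbb R^{d-1}$, then
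\begin{equation}\label{eq:decay}
|\omega(\rho)|+|\omega'(\rho)|\lesssim(1+\rho)^{-\frac{d-2}2}\qquad(\rho\ge0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Let $f=\sum_{i\ge0}f_i$ and $g=\sum_{j\ge0}g_j$ be smooth Littlewood--Paley decompositions. Here $\widehat{f_0}$ is supported where $|\xi|\le2$, and $\widehat{f_i}$ where $2^{i-1}\le|\xi|\le2^{i+1}$ for $i\ge1$. Put
$$R_tg(x,y)=\int_{S_y}g(x-t\gamma(y,w))\,dw,\qquad x\in\mathbb R^d,\ y\in S^{d-1}.$$
By \eqref{eq:slice} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\mathcal T_t(f_i,g_j)(x)|^2\le A_t|f_i|^2(x)\int_{S^{d-1}}|R_tg_j(x,y)|^2\,dy.
\end{equation}
We estimate the two factors for $1\le t\le2$.

Write $f_i=f_i*\phi_i$, where $\phi_i=2^{id}\phi(2^i\cdot)$ for a fixed Schwartz function $\phi$. Then $|f_i|^2\lesssim|f_i|^2*|\phi_i|$. A ball of radius $\rho$ carries at most $C\rho^{d-1}$ of the measure on the sphere of radius $t$, so $\|A_t|\phi_i|\|_\infty\lesssim2^i$. Hence
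\begin{equation}\label{eq:first}
A_t|f_i|^2(x)\lesssim2^i\|f_i\|_2^2.
\end{equation}

For fixed $y$, the operator $R_t$ has the Fourier multiplier
$$m_t(\xi,y)=e^{-\pi it\,y\cdot\xi}\,\omega\bigl(\tfrac{\sqrt3}2t|\xi|\sin\varphi\bigr),$$
where $\varphi$ is the angle between $y$ and $\xi$. On the support of $\widehat{g_j}$, \eqref{eq:decay} gives
$$|m_t|^2+2^{-2j}|\partial_tm_t|^2\lesssim(2^j\sin\varphi)^{-(d-2)}.$$
As $y$ ranges over $S^{d-1}$, the angle $\varphi$ has density $c\sin^{d-2}\varphi$, so the right side has integral $C2^{-(d-2)j}$ in $y$. By Plancherel's theorem,
$$\iint\bigl(|R_tg_j|^2+2^{-2j}|\partial_tR_tg_j|^2\bigr)\,dx\,dy\lesssim2^{-(d-2)j}\|g_j\|_2^2.$$
Given $\varepsilon>0$, cover $E$ by $O(2^{(\beta+\varepsilon)j})$ intervals $I\subset[1,2]$ of length $2^{-j}$. On each of them use the inequality $\sup_I|u|^2\le\frac2{|I|}\int_I(|u|^2+|I|^2|u'|^2)$. This gives
\begin{equation}\label{eq:second}
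\iint\sup_{t\in E}|R_tg_j|^2\,dx\,dy\lesssim2^{-(d-2-\beta-\varepsilon)j}\|g_j\|_2^2.
\end{equation}

Let $k=\max(i,j)$. Combine \eqref{eq:CS}, \eqref{eq:first} and \eqref{eq:second}, after exchanging the two inputs if $i>j$. We obtain
$$\|\mathcal T_E(f_i,g_j)\|_2\lesssim2^{-\frac{d-3-\beta-\varepsilon}2k}\|f_i\|_2\|g_j\|_2\lesssim2^{-\kappa k}\|f\|_{H^{-s_1}}\|g\|_{H^{-s_2}},$$
where $\kappa=\frac{d-3-\beta-\varepsilon}2-s_1-s_2$. For small $\varepsilon$ we have $\kappa>0$, and the sum over $i$ and $j$ converges.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

The remaining half of Theorem~\ref{thm:sharp} follows from a necessary condition of Borges and Foster \cite[Proposition~14]{BF}, whose proof we recall.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:sharp}]
For small $\delta>0$, let $f$ and $g$ be the indicator functions of the $2\delta$-neighborhoods of $S^{d-1}$ and of the origin, respectively. Suppose that $||x|-1|<\delta$, that $(y,z)\in\mathcal I$, and that $|z-\frac x{|x|}|<\delta$. Then $|x-z|<2\delta$. Since $|z-y|=1$, also $||x-y|-1|<2\delta$. Thus $\mathcal T_1(f,g)\gtrsim\delta^{d-1}$ on a set of measure comparable to $\delta$. A bound $L^p\times L^q\to L^r$ forces $\delta^{d-1+\frac1r}\lesssim\delta^{\frac1p+\frac dq}$, and so
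$$\frac1p+\frac dq\le d-1+\frac1r.$$
For $\frac1p=\frac{d-1}{d+1}$ and $\frac1r=\frac2{d+1}$ this says that $\frac1q\le W_d$.
\end{proof}

\end{document}
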